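# Nano-Thermodynamics: Sharp minimal length scales for the existence of temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We single out a group of $n$ adjacent subsystems from an infinite quantum chain at low temperature $T$. We determine how large $n$ must be for the group to be canonical, up to an error probability $\delta$, at any local temperature. For the distribution of the group energy, the minimal size is $\Delta^2/(\sqrt{8\pi e}\,\delta\,T^2c_V)$ to leading order, where $c_V$ is the specific heat and $\Delta^2$ is the energy variance caused by the group boundaries. We prove this for interacting chains with a power-law specific heat under a locality assumption, and without assumptions for the harmonic chain, where it is a $T^{-3}$ law with an explicit constant. For the populations of the individual group eigenstates no power law suffices. In the harmonic chain and in an Ising chain the minimal size is $e^{u/T}$, with $u$ fixed by a Fredholm determinant. For the energy distribution of the Ising chain we find $T^{-1/2}e^{2B/T}$, and for that of a three-dimensional harmonic crystal a minimal length proportional to $T^{-5}$.

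## 1 Introduction

How small can a part of a body be and still have a temperature? The part is coupled to its surroundings, so its state need not be canonical even when that of the whole is. The question is hardest at low temperature, where thermal fluctuations die out and quantum fluctuations at the boundary remain.

Hartmann, Mahler and Hess [1,2] proposed to assign a temperature to a group of $n$ subsystems if its energy eigenstates are canonically populated. They estimated $n_{\min}\propto T^{-3}$ for a harmonic chain and for an Ising chain, and applied the former estimate to insulating solids. Their calculation inserts a central limit theorem into an exponentially weighted integral. This step is uncontrolled, and it is known to fail for the partition function at low temperature [3].

Later work has mostly taken another route. Ferraro, García-Saez and Acín found numerically that the full density matrix of a group does not become canonical as the group grows [4]. They obtained agreement by comparing instead with the reduced state of a larger group. Such a buffer has been shown to suffice at high temperature [5], in chains [6,7], and uniformly in temperature for weak interactions [8]. These theorems do not say when the group itself is canonical.

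Berry–Esseen theorems [9] show that energy distributions become Gaussian, but they give upper bounds only and do not locate a threshold as $T\to0$. Ground-state fluctuations of subsystems, and effective temperatures derived from them, were studied in [10–12].

Here we return to the original question and prove matching upper and lower bounds. The local temperature is left free, so the lower bounds exclude every choice of it. To our knowledge, these are the first rigorous determinations of the low-temperature minimal group size for the criterion of [1].

That criterion has two readings. One may ask for a canonical distribution of the group energy, or for canonical populations of the individual eigenstates. The two lead to very different lengths. We derive conditions for both, and then apply them to the two chains of [1] and to a three-dimensional crystal.

## 2 General Theory

We set $\hbar=k_B=1$ and $\beta=1/T$. The translation invariant chain and an isolated group have the Hamiltonians

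$$H=\sum_i\big(H_i+I_{i,i+1}\big),\qquad H^{(n)}=\sum_{i=1}^nH_i+\sum_{i=1}^{n-1}I_{i,i+1}.\tag{1}$$

We call the $H_i$ and $I_{i,i+1}$ the *terms* of $H$. Let $\rho_n$ be the reduced state of the group in the infinite chain at temperature $T$. Let $\sigma_n(T')\propto e^{-H^{(n)}/T'}$ be its canonical state, and write $\sigma_n=\sigma_n(T)$. The two readings correspond to the distances

$$d_E=\inf_{T'>0}\ \sup_E\Big|\operatorname{Tr}\big[(\rho_n-\sigma_n(T'))\,\mathbf 1(H^{(n)}\le E)\big]\Big|,\tag{2}$$

$$d_P=\inf_{T'>0}\ \frac12\sum_a\big|\langle a|\rho_n-\sigma_n(T')|a\rangle\big|,\tag{3}$$

where the $|a\rangle$ are the group eigenstates. In the models below we take these to be the Fock states of the normal modes.

The minimal group size $n_E(T,\delta)$ is the least integer such that $d_E\le\delta$ for all $n\ge n_E$. We define $n_P(T,\delta)$ in the same way. Unlike the accuracy parameters of [1], our $\delta$ is an error in probability.

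Constants $C,c>0$ do not depend on $n$ or $T$ and may change from line to line. The symbol $o(1)$ refers to $T\to0$.

### 2.1 Energy Distribution of a Group

In Sections 2.1 and 2.2 the subsystems have finite dimension. No exact solution is needed. We make two assumptions.

**(S)** As $T\to0$, the entropy per site $s(T)$ tends to zero, and the specific heat obeys $c_V(T)\sim c_0T^\gamma$ with $c_0,\gamma>0$.

**(L)** There is a $\theta\in(0,1+\gamma)$ with the following property for all $k,p$ and $T\le1$. In any finite open chain, let $X$ be a product of at most $k$ terms, all at distance at least $r\ge T^{-\theta}$ from some bond. Removing that bond changes the canonical expectation of $X$ by at most $C_{k,p}\,r^{-p}$.

Assumption (L) is locality of temperature with a buffer of power-law width. For a critical chain with linear dispersion one expects $\gamma=1$ and a width of order $T^{-1}$, while (L) allows almost $T^{-2}$. We put

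$$v=T^2c_V(T),\qquad \ell=\lceil T^{-\theta_1}\rceil,\qquad \theta<\theta_1<1+\gamma .$$

Let $\kappa_k^\rho(n)$ and $\kappa_k^\sigma(n)$ be the cumulants of $H^{(n)}$ in $\rho_n$ and $\sigma_n$. We first reduce them to those of a group of size $\ell$.

Each cumulant is a sum of truncated correlation functions over ordered $k$-tuples of terms. A tuple of large diameter $D$ is split by a bond at distance at least $D/2k-2$ from all its terms. Removing this bond factorizes the state, so that the truncated function vanishes. By (L), the truncated function is therefore $O(D^{-p})$ for $D\ge C_kT^{-\theta}$.

Take $n\ge\ell$ and consider $\kappa_k^\sigma(n+1)$. Tuples of diameter at least $n/10$ contribute $O(n^{k-p})$. We sort the others by their leftmost site $i$.

- For $i<\lfloor n/2\rfloor$ we remove the last bond of the group.
- For $i>\lfloor n/2\rfloor$ we remove the first bond and translate by one site. Together with the first class, this reproduces $\kappa_k^\sigma(n)$.
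- For $i=\lfloor n/2\rfloor$ we add sites one at a time and pass to the infinite chain. This gives $\bar\kappa_k$, the infinite-chain sum over all tuples with a given leftmost site.

By (L) with large $p$, the total error is $O(n^{-2})$. The same sorting applies to $\rho_n$, by translation invariance. Summing over $n$ gives

$$\kappa_k^{\rho,\sigma}(n)=\kappa_k^{\rho,\sigma}(\ell)+(n-\ell)\,\bar\kappa_k+O(1/\ell)\qquad(n\ge\ell).\tag{4}$$

Since $\kappa_2^\sigma(n)/n=\partial_\beta^2\ln Z_n/n$ converges locally uniformly, $\bar\kappa_2=v$. The errors are summable, so the limit

$$\Delta^2(T)=\lim_{n\to\infty}\big[\kappa_2^\rho(n)-\kappa_2^\sigma(n)\big]\tag{5}$$

exists.

We now turn to the short group. Let $E_0$ be its ground-state energy and $W=H^{(\ell)}-E_0$. A long chain differs from a row of isolated groups by one bond per group. Hence the free energy of the group, and also $E_0$, differ from $\ell$ times their densities by at most $\|I\|$. For fixed $\epsilon\in(0,1)$, assumption (S) then gives

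$$0\le\ln\operatorname{Tr}e^{-\epsilon\beta W}\le2\epsilon\beta\|I\|+\ell\,s(T/\epsilon)=2\epsilon\beta\|I\|+o(\beta).\tag{6}$$

By Jensen's inequality and $\operatorname{Tr}e^{-\beta W}\ge1$,

$$\langle e^W\rangle_\sigma\le\big(\operatorname{Tr}e^{-\epsilon\beta W}\big)^{1/((1-\epsilon)\beta)} .$$

As $\epsilon$ is arbitrary, $\langle e^W\rangle_\sigma\to1$.

For $\rho_\ell$ we need a thermal version of the ground-state tail bound of [13]. In a long finite chain write, up to a constant, $H=H_0+I'$ with $H_0=W+H_R$. Here $H_R$ describes the rest of the chain and $I'$ consists of the two boundary bonds.

Araki's theorem [14], in the form given in [7], bounds $\|e^{-tH}e^{tH'}\|$ uniformly in the chain length, for fixed $t$, when $H'$ is $H$ with one bond removed. Applying it twice gives $\|e^{-2H}e^{2H_0}\|\le C$. We factorize

$$e^{-\beta H}e^W=e^{-(\beta-2)H}\cdot e^{-2H}e^{2H_0}\cdot e^{-W-2H_R}$$

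and use Hölder's inequality with exponents $\beta/(\beta-2)$, $\infty$ and $\beta/2$. Together with $\operatorname{Tr}e^{-\beta H}\ge e^{-2\beta\|I\|}\operatorname{Tr}_Re^{-\beta H_R}$ and (6), this yields

$$\langle e^W\rangle_\rho\le Ce^{4\|I\|}\big(\operatorname{Tr}e^{-\beta W/2}\big)^{2/\beta}\le C .$$

Let $\nu_T$ be the distribution of $H^{(\ell)}-\kappa_1^\sigma(\ell)$ in $\rho_\ell$. We have shown that

$$\kappa_k^\sigma(\ell)\to0\quad(k\ge2),\qquad \int e^{c|E|}\,d\nu_T(E)\le C.\tag{7}$$

Combining (4) and (7), and using $\ell v\to0$, we obtain uniformly in $n\ge\ell$

$$\kappa_k^\rho(n)=\kappa_k^\sigma(n)+\kappa_k(\nu_T)+o(1),\qquad \kappa_2^\sigma(n)=nv+o(1).\tag{8}$$

Thus the coupling adds an independent random amount, of order one, to the canonical energy. Its variance is $\Delta^2(T)+o(1)$.

### 2.2 Condition for a Canonical Energy Distribution

By (7), every sequence $T\to0$ has a subsequence along which $\nu_T$ converges, with all its moments, to a law $\nu$. Along this subsequence let $nv\to x\in(0,\infty]$.

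The second derivative of $\ln\langle e^{\lambda H^{(n)}}\rangle_\sigma$ is the canonical variance at inverse temperature $\beta-\lambda$. By (8) and (S) it equals $nv(1+o(1))$, uniformly for bounded $\lambda$. The standardized canonical energy therefore becomes Gaussian, with convergence of all moments. If $x=\infty$, equation (8) gives the same limit in $\rho_n$, and $d_E\to0$.

If $x<\infty$, we measure energies from $\kappa_1^\sigma(n)$. The canonical law at $\beta-\lambda$ tends to the Gaussian $\mathcal N(\lambda x,x)$. By (8), the law in $\rho_n$ tends to $\mathcal N(0,x)*\nu$, which is determined by its moments. The limiting distribution functions are continuous, so the convergence is uniform.

The canonical distribution function is monotone in $\lambda$. Hence $|\lambda|\to\infty$ gives distance one, and only bounded $\lambda$ matter. It follows that

$$d_E\to F_\nu(x)=\inf_m\,\sup_y\Big|\int\Phi\big(y-E/\sqrt x\big)\,d\nu(E)-\Phi(y-m)\Big|,\tag{9}$$

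where $\Phi$ is the standard normal distribution function.

To evaluate (9) for large $x$ we may center $\nu$. The integral is then

$$\Phi(y)+\frac{\operatorname{Var}\nu}{2x}\,\Phi''(y)+O(x^{-3/2}),$$

uniformly in $y$ and $\nu$. The function $\Phi''$ takes its extreme values $\mp(2\pi e)^{-1/2}$ at $y=\pm1$. Any shift $m\ne0$ increases the discrepancy at one of these two points. Therefore

$$F_\nu(x)=\frac{\operatorname{Var}\nu}{\sqrt{8\pi e}\;x}+O(x^{-3/2}).\tag{10}$$

Suppose that $\Delta^2(T)\to0$ along some sequence. The uncertainty relation then gives $\langle[H^{(\ell)},X]\rangle\to0$ for every local $X$. This holds for the group on the sites $1,\dots,\ell$ and for the group on $1-\ell,\dots,0$. Since the equilibrium state is stationary, $\langle[I_{0,1},X]\rangle\to0$.

If instead $\Delta^2$ stays away from zero, put $x_\delta=\operatorname{Var}\nu/(\sqrt{8\pi e}\,\delta)$. For small $\delta$, equation (10) gives $F_\nu>\delta$ at $x_\delta(1-C\sqrt\delta)$, and $F_\nu<\delta$ from $x_\delta(1+C\sqrt\delta)$ onward. The sequence of temperatures was arbitrary, so we have proved the following.

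**Result 1.** *Assume (S) and (L). Suppose that no zero-temperature limit state satisfies $\langle[I_{0,1},X]\rangle=0$ for all local $X$. Then $\Delta^2(T)$ stays between two positive constants as $T\to0$. For small $\delta$,*

$$n_E(T,\delta)=\frac{\Delta^2(T)}{\sqrt{8\pi e}\;\delta\;T^2c_V(T)}\,\Big[1+O(\sqrt\delta)+o(1)\Big].\tag{11}$$

*The optimal local temperature obeys $1/T'-1/T=O(1)$, so that $T'/T\to1$.*

### 2.3 Gaussian States in the Basis of Group Eigenstates

We now consider groups with independent normal modes of excitation energies $\omega_k>0$. Let $Q(a)$ be the canonical populations and $P(a)$ those of another Gaussian state. We shall bound $\|P-Q\|_1$ in terms of

$$z=\eta^2\sum_k\cosh^2(\beta\omega_k/2),\tag{12}$$

where $\eta$ measures the change of single elements of the correlation matrix. The two states themselves may be far apart in trace norm.

*Fermions.* Let the occupation numbers $N_k$ have canonical means $f_k$. The products $\prod_{k\in S}(N_k-f_k)$ form an orthogonal basis with respect to $Q$. Their squared norms are $\prod_{k\in S}[2\cosh(\beta\omega_k/2)]^{-2}$.

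In a number-conserving Gaussian state with correlation matrix $\operatorname{diag}(f_k)+R$, their means are the minors $\det R_S$. Suppose that $R_{kl}=\langle X_k,Y_l\rangle$ for vectors with $\|X_k\|\|Y_k\|\le\eta$. Gram's inequality gives $|\det R_S|\le\eta^{|S|}$, and Parseval's identity gives

$$\|P-Q\|_1^2\le\sum_a\frac{(P(a)-Q(a))^2}{Q(a)}\le e^{4z}-1.\tag{13}$$

We also use Theorem 1 of [15]. For number-conserving Gaussian states with correlation matrices $\Gamma,\Gamma'$ it reads

$$\|\rho-\rho'\|_1\le2\|\Gamma-\Gamma'\|_1.\tag{14}$$

*Bosons.* Here the termwise estimate of Parseval's sum diverges. We therefore interpolate between the covariance matrices, as in [16], and continue a truncated Taylor series analytically, in the spirit of [17]. The vacuum has covariance $\frac12$, and all Gaussian states are centered. Standard facts about them can be found in [18].

Let $\rho$ have covariance $\Gamma$. For complex $w$, let $\rho[w]$ be the operator whose characteristic function is that of $\rho$ times $e^{i\xi\cdot w}$. Then

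$$\|\rho[w]\|_1\le\exp\big(2\operatorname{Im}w\cdot\Gamma^{-1}\operatorname{Im}w\big).\tag{15}$$

Indeed, real displacements are unitary, and Williamson's normal form reduces (15) to one mode with $\Gamma=\mu\mathbf 1$ and $w=iw'$.

- For $\mu\le1$, write $\rho[w]=e^{Y}\rho e^{-Y}$ with a quadrature $Y$ of variance $\mu|w'|^2$. The Cauchy–Schwarz inequality bounds the norm by $\langle e^{2Y}\rangle=e^{2\mu|w'|^2}\le e^{2|w'|^2/\mu}$.
- For $\mu\ge1$, the state is a mixture of coherent states with a Gaussian weight of variance $\mu-\frac12\ge\mu/2$. After a shift by $iw'$, this weight has $L^1$ norm at most $e^{|w'|^2/\mu}$.

Now let $\Gamma_0$ and $\Gamma_1=\Gamma_0+R$ be two covariances. Suppose that, for some matrix $\Lambda>0$,

$$\Gamma_0,\Gamma_1\ge b\Lambda,\qquad\|\Lambda^{-1/2}R\Lambda^{-1/2}\|_1\le\tau .$$

For $s\in[0,1]$ let $\rho(s)$ have covariance $\Gamma_s=\Gamma_0+sR$. Diagonalize $\Gamma_s^{-1/2}R\Gamma_s^{-1/2}=\sum_j\lambda_je_je_j^{\mathsf T}$, so that $\sum_j|\lambda_j|\le\tau/b$. With independent standard normal variables $\zeta_j$ and complex $t$, put

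$$w=\sum_j\sqrt{t\lambda_j}\;\zeta_j\,\Gamma_s^{1/2}e_j .$$

The average of $\rho(s)[w]$ has the Gaussian characteristic function with matrix $\Gamma_{s+t}$. By (15), its trace norm is at most $\prod_j(1-4|t\lambda_j|)^{-1/2}\le(1-4|t|\tau/b)^{-1/2}$. It is even and analytic in $\sqrt t$, by dominated convergence.

Thus $\rho(s)$ extends analytically to all $s$ within distance $r_0=b/8\tau$ of $[0,1]$, and there $\|\rho(s)\|_1\le2$. Cauchy's estimate gives

$$\|\rho(1)-\rho(0)\|_1\le16\,\tau/b.\tag{16}$$

Next let $\Lambda=\Gamma_0$ be canonical, with entries $\mu_k=\bar N_k+\frac12$. Take $b\le1\le\tau$, and let $\eta$ bound the elements of $S=\Gamma_0^{-1/2}R\Gamma_0^{-1/2}$.

For a multi-index $m$, let $\Psi_m$ be the monomial $\prod_k(a_k^\dagger)^{m_k}a_k^{m_k}$, Wick ordered with respect to the canonical state. The $\Psi_m$ are polynomials in the $N_k$. They are orthogonal with respect to $Q$, with

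$$\|\Psi_m\|^2=\prod_k(m_k!)^2\,[\bar N_k(1+\bar N_k)]^{m_k}.$$

For $|m|=j$, the mean of $\Psi_m$ in $\rho(s)$ is $s^j\psi_m$, where $\psi_m$ is a sum over $(2j-1)!!$ pairings contracted with $R$. A contraction between modes $k$ and $l$ has modulus at most $2\eta\sqrt{\mu_k\mu_l}$. Moreover $\mu_k^2/[\bar N_k(1+\bar N_k)]=\cosh^2(\beta\omega_k/2)$. The function $\chi_j=\sum_{|m|=j}\psi_m\Psi_m/\|\Psi_m\|^2$ therefore obeys, by the multinomial theorem,

$$\|Q\chi_j\|_1^2\le\sum_{|m|=j}\frac{|\psi_m|^2}{\|\Psi_m\|^2}\le(2^jj!)^2\,\frac{(4z)^j}{j!}\le(16jz)^j.\tag{17}$$

Let $P_s$ be the diagonal of $\rho(s)$. Its $j$-th Taylor coefficient at $s=0$ is $Q\chi_j$. To see this, note that $\partial_s$ acts on $\rho(s)$ as a sum of double commutators with quadratures. The coefficient is thus $Q$ times a polynomial in the $N_k$, and the means of the $\Psi_m$ identify this polynomial.

Assume $z\le1/256$ and put $M=\lfloor1/(256z)\rfloor$. For $|s|\le2$, equation (17) gives

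$$\sum_{j=1}^M|s|^j\|Q\chi_j\|_1\le\sum_{j\ge1}8\sqrt{jz}\;2^{1-j}\le32\sqrt z .$$

The remainder $P_s-Q-\sum_{j=1}^Ms^jQ\chi_j$ has norm at most $5$ within distance $r_0$ of $[0,1]$. It vanishes to order $M+1$ at zero. By the Schwarz lemma, its norm is at most $5\cdot4^{-M-1}$ for $|s|\le r_0/4$.

We apply the three-circles theorem with radii $r_0/4$, $r_0/2$ and $r_0$. A bound $5\epsilon$ on a disc of radius $r_0/4$ becomes a bound $5\sqrt\epsilon$ on the same disc shifted by $r_0/4$. After at most $32\tau/b$ shifts the disc contains $s=1$. Hence

$$\|P-Q\|_1\le32\sqrt z+5\exp\Big(-\frac{2^{-32\tau/b}}{256\,z}\Big).\tag{18}$$

For $z>1/256$ this bound is trivial.

### 2.4 Conditions for Canonical Populations

Let the mode energies lie in a band $[\omega_{\min},\omega_{\max}]$, and let their distribution tend to a density that is positive in this band. Let $T\to0$ with $T\ln n\to u\in(0,\infty]$. We call a mode

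- *soft* if $\omega_k<T\ln n-\sqrt T$,
- *hard* if $\omega_k>T\ln n+\sqrt T$,
- *marginal* otherwise.

We shall verify the following three conditions for the models.

**(i)** For each $w>0$, the mean numbers of quanta above energy $w$ in $\rho_n$ and $\sigma_n$ differ by $O(1)$. If $w_n\to w$ and $w_n\ge T\ln n+\sqrt T$, the probability in $\rho_n$ of finding no quantum above $w_n$ tends to $V(w)$, where $V$ is continuous.

**(ii)** Replacing the marginal modes of $\rho_n$ by independent canonical ones changes the state by $o(1)$ in trace norm.

**(iii)** Suppose $V(u)>0$. Given that there is no hard quantum, the populations of the soft modes are within $o(1)$ of the canonical ones in $\ell^1$ norm.

In $\sigma_n$ the mean number of hard quanta is $O(e^{-\sqrt\beta})$. The three conditions thus give $\sum_a\min\{P(a),Q(a)\}\ge V(u)-o(1)$. The choice $T'=T$ therefore yields $d_P\le1-V(u)+o(1)$.

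No other choice does better. We may assume $u<\omega_{\max}$, since otherwise $V(u)=1$. Fix $w>\max(u,\omega_{\min})$, and pass to a subsequence along which $T'\ln n$ has a limit $u'\in[0,\infty]$.

If $u'<w$, the state $\sigma_n(T')$ has no quantum above $w$, with probability tending to one. The distance is then at least $1-V(w)-o(1)$.

If $u'\ge w$, we count the quanta above a fixed $w_0$ with $\omega_{\min}<w_0<\min(w,\omega_{\max})$. The canonical count increases stochastically with $T'$, so it suffices to take $u'=w$. Its mean is then $n^{1-w_0/w+o(1)}$, and its variance is at most twice the mean. In $\rho_n$ the mean is only $O(1)+n^{1-w_0/u+o(1)}$. By the inequalities of Chebyshev and Markov, the distance tends to one.

Finally we let $w$ decrease to $\max(u,\omega_{\min})$, noting that $V$ is constant below $\omega_{\min}$. Since $V$ is continuous and nondecreasing, we obtain the following.

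**Result 2.** *Under conditions (i)–(iii),*

$$d_P\to1-V(u)\qquad\text{as }T\to0,\ \ T\ln n\to u,\tag{19}$$

*and $T'=T$ is asymptotically optimal. If the conditions hold for all $u$, and $0<\delta<1-V(0^+)$, then every limit point $u$ of $T\ln n_P(T,\delta)$ solves $V(u)=1-\delta$.*

## 3 Results for Special Models

Both chains can be expressed through the adjacency matrix of a line. We denote it by $A$ on $\mathbb Z$, by $A_+$ on $\{1,2,\dots\}$ and by $A_N$ on $\{1,\dots,N\}$. Let $\Pi$ project onto the last set, and put

$$\hat\varphi(r)=\frac1\pi\int_0^\pi\varphi(2\cos k)\cos rk\,dk .$$

The eigenvectors of $A_N$ are sine waves with elements of size $O(N^{-1/2})$. The method of images gives

$$\big[\Pi\varphi(A)\Pi-\varphi(A_N)\big]_{jl}=\hat\varphi(j+l)+\hat\varphi(2N+2-j-l)+O\Big(\sum_{r>N}|\hat\varphi(r)|\Big).\tag{20}$$

For piecewise continuous $\varphi$, the elements of $\varphi(A_N)$ near either end are Riemann sums. They tend to

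$$\varphi(A_+)_{jl}=\frac2\pi\int_0^\pi\varphi(2\cos k)\sin jk\,\sin lk\,dk.\tag{21}$$

The elements connecting the two ends are alternating Riemann sums and tend to zero.

### 3.1 Harmonic Chain

With unit mass and spring constant, the terms are

$$H_i=\tfrac12p_i^2,\qquad I_{i,i+1}=\tfrac12(q_{i+1}-q_i)^2 .$$

We count whole springs as interactions. The partition of [1] leaves part of each boundary spring in the group. In the infinite chain $\langle q_i^2\rangle$ diverges, so that partition would give the group an infinite energy.

The group has $n-1$ vibrational modes, with $\omega_k=2\cos(\pi k/2n)$, and $d_P$ refers to these. Thus $\omega_{\max}=2$ and $c_V\sim\pi T/3$.

Put $y_{2i-1}=p_i$, $y_{2i}=q_{i+1}-q_i$ and $N=2n-1$. Then $H^{(n)}=\frac12\sum_{j=1}^Ny_j^2$. The matrix $K_{jl}=[y_j,y_l]$ has the nonzero elements $K_{j,j\pm1}=\pm i$. Conjugation by diagonal phases turns it into $A$, and we use this equivalence for norms, traces and determinants. The covariances of the $y_j$ in $\rho_n$ and $\sigma_n$ are

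$$\Gamma=\Pi g(K)\Pi,\qquad\Gamma_0=g(K_N),\qquad g(\omega)=\frac\omega2\coth\frac{\beta\omega}2 .$$

The function $g$ is convex, with $|g'|\le\frac12$. For $T\le1$ it is analytic and bounded within distance $\pi T$ of $[-2,2]$. Hence

$$|\hat g(r)|\le C\min\big(r^{-2},e^{-cTr}\big).\tag{22}$$

At $T=0$ the odd coefficients vanish, and $\hat g_0(2m)=\frac2\pi(-1)^{m+1}/(4m^2-1)$.

*Energy distribution.* The derivation of Result 1 used finite dimension only to obtain (7) and to bound expectations of products of terms. The latter are bounded here because the covariances are.

To check (L), note that a polynomial in $K$ of degree less than $r$ does not feel a removed spring at distance $r$. By Bernstein's theorem, such polynomials approximate $g$ on $[-2,2]$ within $C\beta e^{-cTr}$. Wick's theorem then gives (L) for every $\theta\in(1,2)$.

To check (7), let $G_{jl}=\langle y_jy_l\rangle$, and let $G_n$ be its restriction to the group. The $k$-th cumulant is half a sum of $(k-1)!$ traces. Each trace contains $k$ factors equal to $G_n$ or $G_n^{\mathsf T}$, and for $k\ge2$ both kinds occur. Thus

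$$|\kappa_k|\le(k-1)!\,\|G\|^{k-2}\,\|G_nG_n^{\mathsf T}\|_1.\tag{23}$$

Since $G=g(K)+K/2$, we have $GG^{\mathsf T}=g(K)^2-K^2/4\ge0$. In $\sigma_\ell$ the trace norm in (23) is therefore $O(\ell T^3+T^2)$, which tends to zero. In $\rho_\ell$, equation (22) gives

$$\|G_\ell G_\ell^{\mathsf T}\|_1\le\operatorname{Tr}\Pi GG^{\mathsf T}+\|\Pi G(1-\Pi)\|_2^2\le C.\tag{24}$$

The two mean energies differ by $\frac12\operatorname{Tr}(\Gamma-\Gamma_0)$, which is bounded by (20). This proves (7).

The variance in $\rho_\ell$ is $\frac12\sum_r(N-|r|)_+G_{0r}^2$, and $\sum_rG_{0r}^2=O(T^3)$. Dominated convergence gives

$$\Delta^2(T)\to\frac14-\sum_{m\ge1}2m\,\hat g_0(2m)^2=\frac14-\frac1{\pi^2}.\tag{25}$$

*Populations.* Let $T\ln n\to u>0$, and put $R=\Gamma-\Gamma_0$. Equations (20) and (22) give $\sum_{jl}|R_{jl}|\le C\ln\beta$.

Since $g(\omega)\ge\max(T,|\omega|/2)$, the diagonal elements of $\Gamma_0^{-1}$ are $O(\ln\beta)$. So are those of $\Gamma^{-1}\le\Pi g(K)^{-1}\Pi$. Expanding $R$ in matrix units, we find that both $S=\Gamma_0^{-1/2}R\Gamma_0^{-1/2}$ and $\Gamma^{-1/2}R\Gamma^{-1/2}$ have trace norm $O(\ln^2\beta)$. In real normal coordinates, therefore,

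$$\|S\|_1\le C\ln^2\beta,\qquad1+S\ge b=\frac c{\ln^2\beta},\qquad|S_{\alpha\alpha'}|\le\frac{C\beta\ln\beta}n.\tag{26}$$

Rescaling the coordinates to canonical quadratures does not change $S$. Dropping the total momentum preserves (26).

The marginal modes form a fraction $O(T^{1/4})$ of all modes, and their frequencies stay away from zero. The same expansion shows that deleting their rows and columns changes $S$ by $O(T^{1/8}\ln^2\beta)$ in trace norm. Equation (16) then gives condition (ii).

Projecting the hard modes on their vacuum leaves the soft modes in a Gaussian state with covariance

$$\Gamma_{ss}-\Gamma_{sh}\big(\Gamma_{hh}+\tfrac12\big)^{-1}\Gamma_{hs}.$$

This replaces $S$ by $S'=S_{ss}-S_{sh}YS_{hs}$, with $\|Y\|\le2$ for small $T$. A Schur complement preserves lower bounds, so $1+S'\ge b$. By (26), $\|S'\|_1\le C\ln^4\beta$, and the elements of $S'$ are $O(\beta^3/n)$. In (18) we may thus take

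$$\tau/b\le C\ln^6\beta,\qquad z\le C\beta^6e^{-\sqrt\beta}.$$

Both terms of (18) tend to zero, which is condition (iii).

For condition (i), put $\varphi_w(\omega)=\mathbf 1(|\omega|>w)/|\omega|$. The excess number of quanta above $w$ is $\frac12\operatorname{Tr}R\varphi_w(A_N)$.

Row $j$ of the matrix $\hat g(j+l)$ has Euclidean norm $O(j^{-3/2})$. This is summable, so $\|R\|_1\le C$. It also follows that $R$ approaches, in trace norm, two copies of $(R_+)_{jl}=\hat g_0(j+l)$, one at each end.

The vacuum probability of a Gaussian state is $\det(\Gamma+\frac12)^{-1/2}$. Above $w_n$ the thermal occupations have vanishing sum. Each end thus contributes the same factor, and (21) gives condition (i) with

$$V(w)=\det\big(1+R_+\varphi_w(A_+)\big)^{-1}.\tag{27}$$

It remains to show that $V<1$ throughout the band. The limiting excess number of quanta above $w$ is $\bar N(w)=\operatorname{Tr}R_+\varphi_w(A_+)$. We use

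$$\sum_{j+l=r}\sin jk\,\sin lk=\tfrac12(\cot k\,\sin rk-r\cos rk),\qquad\sum_{r\ge1}\hat g_0(r)\sin rk=\frac{\cos k}\pi\operatorname{artanh}(\sin k).$$

The resulting series converge in $L^1(dk)$, and we find

$$\bar N(w)=\frac1{\pi^2}\int_0^{\arccos(w/2)}\Big(\frac{\operatorname{artanh}(\sin k)}{\sin k}-1\Big)\frac{dk}{\cos k}.\tag{28}$$

This is positive for $w<2$ and diverges as $w\to0$.

A Gaussian state with mean number $\bar N$ satisfies $\det(\Gamma+\frac12)\ge1+\bar N$. To see this, choose a pure covariance $\Gamma_p\le\Gamma$, with squeezing parameters $r_i$ and mean number $\bar N_p$. Then $D_p=\det(\Gamma_p+\frac12)=\prod_i\cosh^2r_i\ge1+\bar N_p$, and $\|\Gamma_p+\frac12\|\le2D_p$. Hence

$$\det(\Gamma+\tfrac12)\ge D_p+\tfrac12\operatorname{Tr}(\Gamma-\Gamma_p)\ge1+\bar N .$$

We conclude that

$$V(w)\le\big(1+\bar N(w)\big)^{-1/2}.\tag{29}$$

In particular $V(0^+)=0$, an instance of Anderson's orthogonality catastrophe [19].

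**Result 3.** *For the harmonic chain,*

$$n_E(T,\delta)=\frac{3\,(1/4-\pi^{-2})}{\pi\sqrt{8\pi e}}\;\frac{1+O(\sqrt\delta)+o(1)}{\delta\,T^3}.\tag{30}$$

*The populations obey (19), with $V$ given by (27). For every $\delta\in(0,1)$, the size $n_P$ grows exponentially in $1/T$. Its rate solves $V(u)=1-\delta$, and it tends to the highest phonon energy $\omega_{\max}=2$ as $\delta\to0$.*

### 3.2 Ising Spin Chain in a Transverse Field

Here we use the model and the partition of [1],

$$H_i=-B\sigma_i^z,\qquad I_{i,i+1}=-\frac J2\big(\sigma_i^x\sigma_{i+1}^x-\sigma_i^y\sigma_{i+1}^y\big),$$

with $B>0$ and $J\ne0$. We rotate every second spin by $\pi$ about the $x$ axis and apply the Jordan–Wigner transformation. Up to phases, this gives free fermions with the one-particle Hamiltonian

$$h=JA+2B\,\Xi,\qquad\Xi=\operatorname{diag}\big((-1)^j\big).$$

Since $\Xi$ anticommutes with $A$, we have $|h|=\omega(A)$ with $\omega(x)=\sqrt{J^2x^2+4B^2}$. The same holds for the group operator $h_n$ and the half-line operator $h_+$. Thus $\omega_{\min}=2B$ and $\omega_{\max}=2\sqrt{B^2+J^2}$.

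A quantum is a filled mode of positive energy or an empty mode of negative energy. Each mode is a combination of at most two sine waves, so its elements are $O(n^{-1/2})$.

The Fermi function is $f(h)=\frac12-h\,t(A)$, with $t=\tanh(\beta\omega/2)/2\omega$. As a function of $k$, $t(2\cos k)$ is analytic and bounded in a strip that does not depend on $T$. By (20), the matrix $R=\Pi f(h)\Pi-f(h_n)$ is exponentially localized at the two ends, and $\sum_{jl}|R_{jl}|\le C$.

We factorize $R=X^\dagger Y$, where

$$(X\phi)_{jl}=|R_{jl}|^{1/2}\phi_j,\qquad(Y\phi)_{jl}=\operatorname{sgn}(R_{jl})\,|R_{jl}|^{1/2}\phi_l .$$

Both maps have bounded Hilbert–Schmidt norm, and both send each mode to a vector of norm $O(n^{-1/2})$. Thus (13) applies with $\eta=C/n$. For all $n$ and $T$ it gives

$$d_P\le\tfrac12\Big[\exp\big(Ce^{\omega_{\max}/T}/n\big)-1\Big]^{1/2}.\tag{31}$$

*Populations.* The marginal modes form a vanishing fraction of all modes. By the factorization, deleting their rows and columns changes $R$ by $o(1)$ in trace norm. Equation (14) gives condition (ii).

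Let $D$ be the hard block of $\Pi f(h)\Pi-\mathbf 1(h_n>0)$. The probability of finding no hard quantum is $|\det D|$. The eigenvalues of $D$ lie in $[-1,1]$, so $\|D^{-1}\|\le1/|\det D|$.

Given this event, the mean of $\prod_{k\in S}(N_k-f_k)$ over a set $S$ of soft modes is, by Schur's formula, the corresponding minor of

$$R-RD^{-1}R=X^\dagger\big(1-YD^{-1}X^\dagger\big)Y .$$

If $V(u)>0$, the middle factor is bounded. Then (13) applies with $z\le Ce^{-\sqrt\beta}$, which gives condition (iii).

Put $\psi_w(E)=\operatorname{sgn}(E)\,\mathbf 1(|E|>w)$. Let $R_+$ be the restriction of $\mathbf 1(h<0)$ to the half-line, minus $\mathbf 1(h_+<0)$. As before, $R$ converges at each end in trace norm. The two ends are equivalent by reflection, combined with a particle–hole transformation if $n$ is even. Taking the limit of $|\det D|$ gives condition (i), with

$$V(w)=\det\big(1-R_+\psi_w(h_+)\big)^2,\qquad\bar N(w)=2\operatorname{Tr}R_+\psi_w(h_+).\tag{32}$$

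The total number $\bar N(2B)$ can vanish only if $R_+=0$. This is excluded by (20), since $1/\omega$ is not constant. By (21) and the exponential decay of $R_+$, the function $\bar N$ is continuous, and it is real analytic inside the band. It is also nonnegative and nonincreasing, so it is positive for all $w<\omega_{\max}$.

The probability of finding no particle above $w$ is at most the exponential of minus their mean number, because $\det(1-\Gamma)\le e^{-\operatorname{Tr}\Gamma}$. The same holds for holes. Hence $V(w)\le e^{-\bar N(w)/2}<1$ for $w<\omega_{\max}$.

*Energy distribution.* The chain has a gap, so (S) fails and we argue directly. For $n\ge\beta$, the canonical mean number of quanta and the canonical energy variance are both of order

$$m=n\sqrt T\,e^{-2B/T}.$$

Let $m\to\infty$. The canonical energy is a sum of bounded independent variables, and its cumulants of order two and higher are $O(m)$. Each cumulant is a fixed combination of traces of products of $h_n$ and the correlation matrix. Hence $\kappa_k^\rho-\kappa_k^\sigma=O(\|R\|_1)=O(1)$. Both standardized laws tend to the same Gaussian, and $d_E\to0$.

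Let $m\to0$, still with $n\ge\beta$. By (14), $\rho_n$ is within $O(m)$ of its value at $T=0$. In that state a given set $S$ of modes is excited with probability $|\det R_S|\le(C/n)^{|S|}$.

Every limit law of the excitation energy therefore consists of an atom $V(2B)<1$ at zero and a part dominated by $\sum_{j\ge1}C^j\varrho^{*j}/j!$. Here $\varrho$ is the density of mode energies. This dominating density is fixed and integrable. So there is an $\epsilon>0$ such that some compact interval containing no multiple of $2B$ has probability at least $\epsilon$.

A canonical state gives such an interval vanishing probability. If its mean number of quanta diverges, the energy escapes to infinity. If the mean number stays bounded, then $T'\to0$ and all quanta have energy $2B+o(1)$. Thus $d_E\ge\epsilon/2-o(1)$.

**Result 4.** *For the Ising chain and every sufficiently small $\delta$, there are positive constants $c_\delta,C_\delta$ such that, at low temperature,*

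$$c_\delta\,T^{-1/2}e^{2B/T}\le n_E(T,\delta)\le C_\delta\,T^{-1/2}e^{2B/T}.\tag{33}$$

*The populations obey (19), with $V$ given by (32). The exponential rate of $n_P$ tends to $2\sqrt{B^2+J^2}$ as $\delta\to0$.*

### 3.3 Harmonic Crystal

To see what carries over to solids, we consider on $\mathbb Z^3$ the Hamiltonian

$$H=\tfrac12\sum_ip_i^2+\tfrac12\sum_{\langle ij\rangle}y_{ij}^2,\qquad y_{ij}=q_j-q_i .$$

A group is a cube of edge $L$ with its inner springs. We define the minimal edge $L_E$ through (2). The dispersion is $\omega^2=\sum_\mu(2-2\cos k_\mu)$, and $v\sim2\pi^2T^5/15$.

Let $G$ be the two-point matrix of the variables $p_i$ and $y_{ij}$. Its momentum block has the Fourier symbol $g(\omega)$. Its spring block has the symbol $g(\omega)\,\mathbf e\mathbf e^\dagger$, with $\mathbf e_\mu=(e^{ik_\mu}-1)/\omega$. Its mixed elements are $\pm i/2$ between a site and the adjacent springs.

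These symbols are bounded. Their gradients are $O(1+T/|k|)$ and hence square integrable. Thus $\sum_r|r|^2|G(r)|^2\le C$.

We write the variance $\frac12\sum G_{\alpha\alpha'}^2$ as a sum over all $\alpha'$, minus the part with $\alpha'$ outside the cube. For a given displacement $r$ there are $O((1+|r|)L^2)$ pairs of the second kind, and their number divided by $L^2$ converges. As $L\to\infty$ and $T\to0$, it follows that

$$\kappa_2^\rho=L^3v\,(1+o(1))+L^2\big(\Delta_3^2+o(1)\big),\tag{34}$$

where $\Delta_3^2$ is the ground-state coefficient.

This coefficient is positive. Let $X=\frac12\sum(p_iy_{ij}+y_{ij}p_i)$, summed over the springs that leave the cube from interior sites $i$ of one face. Its variance is $O(L^2)$, because $G$ is a bounded operator. By stationarity of the ground state, each spring contributes to $\langle i[H_{\rm cube},X]\rangle$ the amount

$$-\langle y_{ij}^2\rangle-\langle p_ip_j\rangle=-\tfrac1{12}\big(8\,\overline\omega-\overline{\omega^3}\big),$$

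where bars denote averages over the Brillouin zone. This is nonzero, since $\overline{\omega^3}/\overline\omega\le\overline{\omega^4}/\overline{\omega^2}=7$. The uncertainty relation gives $\Delta_3^2>0$.

Now let $Lv\to x\in(0,\infty]$. The estimates (23) and (24) show that the higher cumulants are $O(L^3v+L^2)$ in both states. Both energy distributions therefore become Gaussian.

The canonical mean and variance are Riemann sums. The mean differs from that in $\rho$ by $O(L^2)$. The variance at $\beta-\lambda$ is $L^3v(1+o(1))$, uniformly for bounded $\lambda$. A bounded $\lambda$ can thus match the two means, and by monotonicity an unbounded $\lambda$ gives distance one. For two Gaussians, equal means are optimal. Hence

$$d_E\to\sup_y\Big|\Phi(y)-\Phi\Big(y\big/\sqrt{1+\Delta_3^2/x}\Big)\Big|.\tag{35}$$

The right side decreases strictly from $\frac12$ to $0$ as $x$ grows. Let $x_3(\delta)$ be the point at which it equals $\delta$.

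**Result 5.** *For the harmonic crystal and every $\delta\in(0,\frac12)$,*

$$L_E(T,\delta)\sim\frac{15\,x_3(\delta)}{2\pi^2}\;T^{-5}\qquad(T\to0).\tag{36}$$

## 4 Summary and Conclusions

We have determined when a group inside a large thermal system is canonical, allowing any local temperature. For fixed small $\delta$, the low-temperature laws are as follows.

| System | Estimate in [1] | Energy distribution | Eigenstate populations |
|---|---|---|---|
| Chain as in Result 1 | none | $1/(T^2c_V)$ | not determined |
| Harmonic chain | $T^{-3}$ | $T^{-3}$, constant in (30) | $e^{u/T}$, $u\to2$ as $\delta\to0$ |
| Ising chain | $T^{-3}$ | $T^{-1/2}e^{2B/T}$ | $e^{u/T}$, $u\to2\sqrt{B^2+J^2}$ as $\delta\to0$ |
| Harmonic crystal (edge) | $T^{-3}$, from the chain | $T^{-5}$ | not determined |

The two lengths have different origins. The energy distribution becomes canonical once the thermal variance of the bulk exceeds the quantum variance of the boundary. The populations become canonical only when the quanta created by the boundary are hidden among thermal quanta of the same frequency. This requires $ne^{-\omega/T}\gg1$.

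The exponent $-3$ of [1] is thus correct for the energy distribution of the harmonic chain, where it reflects a specific heat linear in $T$. It fails for the populations, for the Ising chain, and in three dimensions.

For a numerical comparison, we identify the highest phonon energy of the chain with the Debye temperature $\Theta$. The leading term of (30) is then $n_E\approx0.0021\,(\Theta/T)^3/\delta$. With the silicon parameters of [1] ($\Theta=645$ K, spacing $2.4$ Å), $T=1$ K and $\delta=0.01$, this is about $1.4$ cm.

For the populations, the first three terms of the power series in (28) give $\bar N(1)>0.0219$. By (29), $V(1)<0.99$. An accuracy of one percent therefore requires $n_P\ge e^{\Theta/2T}$ at all sufficiently low temperatures.

Results 3–5 hold without further assumptions. For interacting gapless chains such as the Heisenberg antiferromagnet, Result 1 rests on (S) and (L), which we have not proved. Our exponential law for the populations uses the conservation of individual mode occupations. Whether interactions that break this conservation bring $n_P$ down to $n_E$ remains open.

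## References

[1] M. Hartmann, G. Mahler, O. Hess, *Nano-Thermodynamics: On the minimal length scale for the existence of temperature*, arXiv:quant-ph/0502023.

[2] M. Hartmann, G. Mahler, O. Hess, Phys. Rev. Lett. 93, 080402 (2004); Phys. Rev. E 70, 066148 (2004).

[3] B. Leggio, O. Lychkovskiy, A. Messina, *On the merit of a Central Limit Theorem-based approximation in statistical physics*, arXiv:1111.1091.

[4] A. Ferraro, A. García-Saez, A. Acín, EPL 98, 10009 (2012).

[5] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera, J. Eisert, Phys. Rev. X 4, 031019 (2014).

[6] S. Hernández-Santana et al., New J. Phys. 17, 085007 (2015).

[7] A. Bluhm, Á. Capel, A. Pérez-Hernández, Quantum 6, 650 (2022).

[8] A. Adhikari, J. Henheik, M. Lemm, T. Wessel, *Uniform-in-temperature locality estimates for weakly interacting quantum systems*, arXiv:2508.15907.

[9] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra, M. Scandi, *A Berry-Esseen Bound for Quantum Lattice Systems*, arXiv:2605.03829.

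[10] A. N. Jordan, M. Büttiker, Phys. Rev. Lett. 92, 247901 (2004).

[11] V. Eisler, Ö. Legeza, Z. Rácz, arXiv:cond-mat/0609682.

[12] K. Najafi, M. A. Rajabpour, arXiv:1710.08814.

[13] I. Arad, T. Kuwahara, Z. Landau, J. Stat. Mech. (2016) 033301.

[14] H. Araki, Commun. Math. Phys. 14, 120 (1969).

[15] L. Bittel, A. A. Mele, J. Eisert, L. Leone, *Optimal trace-distance bounds for free-fermionic states*, arXiv:2409.17953.

[16] L. Bittel, F. A. Mele, A. A. Mele, S. Tirone, L. Lami, *Optimal estimates of trace distance between bosonic Gaussian states and applications to learning*, arXiv:2411.02368.

[17] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

[18] C. Weedbrook et al., Rev. Mod. Phys. 84, 621 (2012).

[19] P. W. Anderson, Phys. Rev. Lett. 18, 1049 (1967).
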